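\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Equations of Singular Matrix Tuples]{Defining Equations and Singularities of the Variety of Singular Matrix Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

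\begin{abstract}
The variety $\Sing_{n,m}$ consists of the $m$-tuples of $n\times n$ matrices whose span contains no invertible matrix. As a set it is defined by equations of degree $n$, and Makam and Wigderson asked for its ideal. We show that for large $n$ and $m\geq 3n$ this ideal has a minimal generator of degree at least $2^{2^{cn^{1/4}}}$, where $c>0$ is an absolute constant. We also show that these varieties satisfy Murphy's law: up to smooth factors, every singularity of a reduced variety defined over $\mathbb Q$ occurs on one of them.
\end{abstract}
\maketitle

\section{Introduction}

Linear spaces of singular matrices have been studied since Kronecker's work on pencils in 1890. Dieudonn\'e \cite{Di} found the largest such spaces in 1949. Atkinson \cite{At} and Eisenbud and Harris \cite{EH} classified the spaces of matrices of rank at most three, and Huang and Landsberg \cite{HL} treated rank four. The subject is also central to complexity theory. Edmonds \cite{Ed} asked for an efficient test of whether a given space contains an invertible matrix, and Kabanets and Impagliazzo \cite{KI} showed that a deterministic one would imply new circuit lower bounds.

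With this test in mind, Makam and Wigderson \cite{MW} began the study of the reduced affine variety
\[
\Sing_{n,m}=\{(X_1,\dots,X_m)\in(\CC^{n\times n})^m \mid \det(\lambda_1X_1+\dots+\lambda_mX_m)=0\text{ for all }\lambda\in\CC^m\}.
\]
The coefficients of this determinant, as a polynomial in $\lambda$, are forms of degree $n$. They generate an ideal $D_{n,m}$ with zero set $\Sing_{n,m}$.

\begin{problem}[Makam--Wigderson \cite{MW}]\label{prob}
Determine the vanishing ideal $\I(\Sing_{n,m})$. Is it equal to $D_{n,m}$?
\end{problem}

The closest earlier work is by Vill, Micha\l ek and Taveira Blomenhofer, who showed that the two ideals can differ.

\begin{theorem}[\cite{VMT}]
The ideal $\I(\Sing_{2,m})$ is generated by quadrics and cubics. If $n\geq2$ and $m\geq n^2-n+1$, then $\I(\Sing_{n,m})\neq D_{n,m}$.
\end{theorem}

Their additional equations have degree polynomial in $n$. This left open whether a few more families of low degree would complete the list of generators. We prove that no such answer to Problem~\ref{prob} exists, even if equations of exponential degree are allowed. Let $\delta(n,m)$ be the largest degree of a minimal generator of $\I(\Sing_{n,m})$.

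\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $m\geq 3n$,
\[
\delta(n,m)\geq 2^{2^{cn^{1/4}}}.
\]
\end{theorem}

To our knowledge no superpolynomial lower bound was known. General bounds for radicals \cite{La} show that $\log\log\delta(n,3n)$ is at most polynomial in $n$, so two exponentials is the correct number. We do not claim that the exponent $1/4$ is optimal.

The Main Theorem comes from a description of the local geometry of $\Sing_{n,m}$, which is our second result.

\begin{theorem}\label{thm:murphy}
Let $Y\subset\CC^p$ be the zero set of polynomials with integer coefficients, with its reduced structure, and let $y^0\in Y$. For all sufficiently large $n$ and all $m\geq3n$ there are a point $X\in\Sing_{n,m}$ and finite sets of variables $\mathbf s,\mathbf t$ such that
\[
\Oh_{\Sing_{n,m},X}[[\mathbf s]]\cong\Oh_{Y,y^0}[[\mathbf t]].
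\]
\end{theorem}

This is Murphy's law in the sense of Vakil \cite{Va}, for reduced singularities.

Several ingredients of the proofs are borrowed. The encoding of equations by points and lines goes back to von Staudt and Mn\"ev \cite{Mn}; see \cite{LV} for the use of generic parameters to avoid unwanted incidences. Erman \cite{Er} and Jelisiejew \cite{Je} proved forms of Murphy's law for Hilbert function strata and for Hilbert schemes of points. The doubly exponential growth comes from the ideals of Mayr and Meyer \cite{MM,BS}. We turn their syzygies into generators by adjoining one variable for each equation, as McCullough and Peeva \cite{MP} do. The new step is a singular matrix of linear forms all of whose singular deformations come from deformations of a given configuration.

\subsection{Extended outline}
Section~\ref{sec:apps} gives two applications. Section~\ref{sec:background} collects facts on matrices of linear forms, on lifting, and on the Mayr--Meyer ideals. It also shows that $D_{n,m}$ is radical only when $n=1$ or $m\leq2$, which answers the second part of Problem~\ref{prob} in every format.

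In Section~\ref{sec:config} we replace $Y$ by a configuration of points and lines. In Section~\ref{sec:ideal} we attach a space of quadrics to the configuration and study its linear syzygies. In Section~\ref{sec:matrix} these syzygies become the rows of a singular matrix $X$, and we show that every nearby singular matrix annihilates a vector of quadrics. Section~\ref{sec:near} contains the central step, Proposition~\ref{prop:smooth}, which says that such a vector always comes from a configuration. Theorem~\ref{thm:murphy} follows. In Section~\ref{sec:proof} we keep track of degrees and prove Theorem~\ref{thm:main}.

\section{Applications of Theorems~\ref{thm:main} and~\ref{thm:murphy}}\label{sec:apps}

\subsection{Application to algebraic complexity}
An arithmetic circuit with $s$ gates, each with two inputs, computes a polynomial of degree at most $2^s$. Hence Theorem~\ref{thm:main} also excludes generators that have large degree but are easy to evaluate.

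\begin{cor}
For large $n$ and $m\geq3n$, every generating set of $\I(\Sing_{n,m})$ contains a polynomial of circuit complexity at least $2^{cn^{1/4}}$.
\end{cor}

\subsection{Application to families of singular spaces}
If $\Oh_{Y,y^0}$ is a domain, then the point $X$ of Theorem~\ref{thm:murphy} lies on just one irreducible component. Take $Y$ to be a cuspidal cubic, or the cone over an abelian surface defined over $\mathbb Q$. It follows that an individual component of $\Sing_{n,m}$ can fail to be normal, and can fail to be Cohen--Macaulay.

\section{Background on matrices of linear forms and their syzygies}\label{sec:background}

\subsection{Kernel vectors}
Let $S=\CC[\lambda_1,\dots,\lambda_m]$, with graded pieces $S_d$. We identify a tuple with the matrix of linear forms $X=\sum\lambda_iX_i$. The following is standard; compare \cite{EH}.

\begin{lemma}\label{lem:adj}
Suppose $X$ has rank $n-1$ over the fraction field of $S$. Its right and left kernels in $S^n$ are generated by homogeneous vectors $k$ and $\ell$, each having entries with no common factor. Moreover $\deg k+\deg\ell\leq n-1$, with equality if and only if the entries of $\adj X$ have no common factor.
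\end{lemma}
\begin{proof}
Both kernels have rank one and $S$ is factorial, which gives $k$ and $\ell$. The columns and rows of $\adj X$ lie in these kernels, so $\adj X=h\,k\ell^T$ for a nonzero form $h$.
\end{proof}

The next proposition is not needed for the main results. The case of pencils is essentially known; compare the study of Fano schemes by Chan and Ilten \cite{CI}.

\begin{prop}
The ideal $D_{n,m}$ is radical if and only if $n=1$ or $m\leq2$.
\end{prop}
\begin{proof}
The cases $n=1$ and $m=1$ are clear. The variety $\Sing_{n,2}$ is the union of the orbit closures, under row and column operations, of the Kronecker pencils $L_i\oplus L_j^T$ with $i+j=n-1$ \cite{Wa}. For such a pencil the entries of $k$ and $\ell$ span $S_i$ and $S_j$. So the differential of the determinant, a nonzero multiple of $V\mapsto\ell^TVk$, maps onto $S_n$. Thus $D_{n,2}$ is a generically reduced complete intersection, and is radical.

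Let $n\geq2$ and $m\geq3$. A singular $X$ has a right kernel vector of degree $0$ or a left kernel vector of degree $n-2$. This follows from Lemma~\ref{lem:adj} in rank $n-1$, and from Cramer's rule in lower rank. Therefore $gh\in\I(\Sing_{n,m})$ whenever $g$ and $h$ are maximal minors of $X:\CC^n\to S_1^n$ and $X^T:S_{n-2}^n\to S_{n-1}^n$, respectively.

Over the graded ring $A=\CC[a_2,a_3,b_2,b_3]/(a_2b_2,\,a_3b_3,\,a_2b_3+a_3b_2)$, put $a=a_2\lambda_2+a_3\lambda_3$ and $b=b_2\lambda_2+b_3\lambda_3$. Consider the matrix with columns
\[
ae_1,\qquad \lambda_1e_1+be_2,\qquad \lambda_1e_{j-1}-\lambda_2e_j\quad(3\leq j\leq n).
\]
Its determinant is $\pm ab\lambda_2^{n-2}=0$, and one of the minors $g$ equals $\pm a_2$. At $a=b=0$ its left kernel in degree $n-2$ is spanned by $\ell=(0,\lambda_2^{n-2},\lambda_1\lambda_2^{n-3},\dots,\lambda_1^{n-2})$. Form $h$ from a maximal set of rows independent at $a=b=0$, together with the row giving the coefficient of $\lambda_2^{n-2}\lambda_3$ in the second entry. This last row is linear in $b_2,b_3$ and takes the value $b_3$ on $\ell$. So the lowest term of $gh$ is a nonzero multiple of $a_2b_3$, which is nonzero in $A$. Hence $gh\notin D_{n,m}$.
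\end{proof}

\subsection{Lifting and smoothness}
From now on $(A,\mm)$ denotes a complete Noetherian local $\CC$-algebra with residue field $\CC$. A \emph{lift} of a vector or matrix is one over $A$ that reduces to it modulo $\mm$. A lift of a subspace $U\subset V$ is a direct summand of $V\otimes A$ that reduces to $U$.

A point of a scheme of finite type defines a functor, which sends $A$ to the set of lifts of the point and is represented by the completed local ring. A map $\mathcal F\to\mathcal G$ of such functors is \emph{smooth} if
\[
\mathcal F(A)\longrightarrow\mathcal F(\bar A)\times_{\mathcal G(\bar A)}\mathcal G(A)
\]
is onto whenever $A$ is Artinian and $\bar A=A/(\eps)$, with $0\neq\eps\in\mm$ and $\mm\eps=0$. In that case the ring of $\mathcal F$ is a power series ring over the ring of $\mathcal G$ \cite[Proposition 2.5]{Sc}. We also use the fact that the completed local rings of a reduced variety are reduced.

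\begin{lemma}\label{lem:lift}
Let $M_A$ lift a complex matrix $M$, and suppose that every vector in $\ker M$ lifts to $\ker M_A$. Then $M_A=\left(\begin{smallmatrix}\mathrm{Id}&0\\0&0\end{smallmatrix}\right)$ in suitable bases. In particular, $\ker M_A$ is a direct summand whose formation commutes with passing to quotients of $A$. If $\eps$ is as above and $h$ is a complex vector with $\eps h\in\operatorname{im}M_A$, then $h\in\operatorname{im}M$.
\end{lemma}
\begin{proof}
Lift a basis of $\ker M$ to $\ker M_A$ and extend it to a basis of the source. The images of the added vectors are independent modulo $\mm$, so they are part of a basis of the target.
\end{proof}

\subsection{A reduced variety with a generator of large degree}

\begin{theorem}[Mayr--Meyer \cite{MM}, Bayer--Stillman \cite{BS}]\label{thm:MM}
There is a constant $C$ with the following property. For each $r\geq1$ there is a homogeneous ideal in at most $Cr$ variables with a minimal first syzygy of degree at least $2^{2^{r-1}}$. The ideal is minimally generated by at most $Cr$ forms of degree at most $C$, each a monomial or a difference of two monomials.
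\end{theorem}

Call these generators $f_i(x)$. Take a new variable $w_i$ for each of them, and set
\[
Y_r=\{w=0\}\cup\{w=f(x)\}.
\]
This is the zero set of the $O(r^2)$ polynomials $w_i(w_j-f_j)$.

\begin{lemma}\label{lem:Yr}
We have $\I(Y_r)\subset(x,w)^2$. If $\I(Y_r)\,\CC[[x,w]]$ is generated by polynomials of degree at most $D$, then $CD\geq2^{2^{r-1}}$.
\end{lemma}
\begin{proof}
Every $g\in\I(Y_r)$ can be written as $\sum g_iw_i$, and then $(g_i(x,f))_i$ is a syzygy of $f$. The $f_i$ are minimal generators, so $g_i(0,0)=0$. This proves the first claim and shows that $D\geq2$.

Give $w_i$ the weight $\deg f_i$ and each $x_j$ the weight $1$. Then $\I(Y_r)$ is weighted homogeneous. The weighted components of the given generators therefore lie in $\I(Y_r)$, and they generate it by Nakayama's lemma. Call them $g^{t}=\sum_i g^{t}_iw_i$, with the $g^t_i$ weighted homogeneous. Each $g^t$ has weight at most $CD$.

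If $s$ is a syzygy of $f$, then $\sum s_iw_i\in\I(Y_r)$, say $\sum s_iw_i=\sum h_tg^t$. The vector $s-\sum_t h_t(g_i^t)_i$ is a syzygy of the variables $w_i$, so it is a combination of Koszul relations. Substituting $w=f$ shows that the syzygies of $f$ are generated in degrees at most $\max(CD,2C)=CD$.
\end{proof}

\section{Encoding a variety by points and lines}\label{sec:config}

Fix $g_1,\dots,g_q\in\ZZ[y_1,\dots,y_p]$ of degree at most $d$, where $d\geq1$. Let $Y$ be their reduced zero set, and fix $y^0\in Y$.

\subsection{A normal form for the equations}
We use unknowns $v_i$ indexed by a finite set of \emph{labels}. Two of the labels are $0$ and $1$, and we impose $v_0=0$ and $v_1=1$. A \emph{relation} is an equation of one of the forms
\[
v_a+v_b=v_c\quad(a,b\notin\{0,c\}),\qquad\qquad v_av_b=v_c\quad(a,b\notin\{0,1,c\},\ c\neq0).
\]

\begin{lemma}\label{lem:normal}
There is a finite system of relations whose solution scheme $T$ has the following properties.
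\begin{enumerate}
\item There is an isomorphism $Y\times\CC^{2p+2q}\to T_{\mathrm{red}}$ given by polynomials of degree at most $d$.
\item Some $v^0\in T$ lying over $y^0$ has pairwise distinct coordinates.
\end{enumerate}
For the given equations of $Y_r$, there are $O(r^2)$ labels and relations.
\end{lemma}
\begin{proof}
Substitute $y_i=\zeta_i-\xi_i-\eta_i$ and write $g_j=\sum_t\mu_{jt}-\sum_t\mu'_{jt}$. Here the $\mu_{jt}$ and $\mu'_{jt}$ are monomials in $\xi,\eta,\zeta$ with coefficient $1$, and repetitions are allowed. Take a label for each of the variables $\xi_i,\eta_i,\zeta_i$, and for each monomial of degree at least two dividing some $\mu_{jt}$ or $\mu'_{jt}$. The monomial $1$ has the label $1$. Define each monomial of degree at least two by one product relation.

For each $j$ take labels for two new variables $s_j,s_j'$ and for the partial sums
\[
s_j+\mu_{j1}+\dots+\mu_{jt},\qquad s'_j+\mu'_{j1}+\dots+\mu'_{jt}.
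\]
Each partial sum is defined by one sum relation. Take one more label, and impose two sum relations equating its unknown with both $(s_j+\sum_t\mu_{jt})+s'_j$ and $(s'_j+\sum_t\mu'_{jt})+s_j$.

All unknowns are now polynomials in $\xi,\eta,\zeta,s,s'$, subject only to the equations $g_j(\zeta-\xi-\eta)=0$. This proves (1). The count for $Y_r$ holds because its equations have bounded degree and at most three terms, with coefficients $\pm1$.

For (2), put $\zeta=\xi+\eta+y^0$. The monomials remain distinct and nonzero, by unique factorization. A nonempty sum of them is nonzero, because its part of top degree has positive coefficients. So distinct labels give distinct polynomials in $\xi,\eta,s,s'$, and general values of these variables give $v^0$.
\end{proof}

\subsection{The configuration}\label{sec:quad}
Let $W_0$ be the vector space with a basis consisting of $e_0,e_1$ and one vector $e_\gamma$ for each relation $\gamma$. We call subspaces of dimension one and two \emph{points} and \emph{lines}. Add a label $\infty$. On the line $\Lambda=\langle e_0,e_1\rangle$ put
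\[
p_i=e_0+v_ie_1,\qquad p_\infty=e_1,\qquad [ij]=\det(p_i,p_j).
\]
To each relation attach three ordered pairs of labels:
\[
(i,i'),(j,j'),(l,l')=
\begin{cases}
(a,b),(0,c),(\infty,\infty)&\text{for }v_a+v_b=v_c,\\
(a,b),(1,c),(0,\infty)&\text{for }v_av_b=v_c.
\end{cases}
\]
Labels in different pairs are different, so their bracket is nonzero at $v^0$. Consider the quadrangle with vertices
\begin{equation}\label{eq:vertices}
q_0=e_\gamma,\qquad q_1=q_0+t_1p_i,\qquad q_2=q_0+t_2p_j,\qquad q_3=q_0+t_3p_l.
\end{equation}
For invertible $t_1,t_2,t_3$, the sides $q_0q_1$, $q_0q_2$, $q_0q_3$ pass through $p_i,p_j,p_l$. The opposite sides $q_2q_3$, $q_1q_3$, $q_1q_2$ pass through $p_{i'},p_{j'},p_{l'}$ if and only if
\begin{equation}\label{eq:t}
t_2[ji']=t_3[li'],\qquad t_1[ij']=t_3[lj'],\qquad t_1[il']=t_2[jl'].
\end{equation}
Given an invertible $t_1$, the last two equations determine invertible $t_2$ and $t_3$. The first equation then becomes
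\[
[il'][ji'][lj']=[jl'][li'][ij'].
\]
In the two cases this reads $-v_b=-(v_c-v_a)$ and $(v_b-1)v_c=v_b(v_c-v_a)$. So it is equivalent to the relation $\gamma$.

Now set $v=v^0$, and set $t_1=1$ in every quadrangle. The \emph{configuration} $U_1,\dots,U_N$ consists of $\Lambda$, the points $\langle p_i\rangle$, and the four vertices and six sides of each quadrangle. We have $N\geq4$ and $\dim W_0\leq N$. For $Y=Y_r$ we have $N=O(r^2)$.

Each side meets $\Lambda$ in one point $\langle p_i\rangle$, and we call $i$ its label. Adjacent sides have different labels, so no three vertices of a quadrangle are collinear. The planes of two different quadrangles meet in $\Lambda$. Thus sides of different quadrangles meet only when they have the same label, and the only containments among the $U_\alpha$ are the prescribed ones.

\subsection{Deformations of the configuration}
Suppose $W_0\subset S_1$, and let $Z_1,\dots,Z_N$ be two-dimensional subspaces of $S_1$. Let $\cC(A)$ be the set of families of lifts $U_{\alpha,A},Z_{\alpha,A}\subset S_1\otimes A$ such that $U_{\alpha,A}\subset U_{\beta,A}$ whenever $U_\alpha\subset U_\beta$. Let $\cT$ be the functor of $(T,v^0)$.

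\begin{lemma}\label{lem:CT}
There is a smooth map $\cC\to\cT$. For every element of $\cC(A)$, the sides of each quadrangle lie in a lift of its plane.
\end{lemma}
\begin{proof}
Take an element of $\cC(A)$. The lift of $\Lambda$ has a basis lifting $e_0,e_1$, again written $e_0,e_1$, in which the points labelled $0,1,\infty$ are generated by $e_0$, $e_0+e_1$, $e_1$. This basis is unique up to a common unit. So the other labelled points are generated by $p_i=e_0+v_ie_1$, for well-defined $v_i\in A$.

In a quadrangle, choose a generator $q_0$ of the first vertex that lifts $e_\gamma$. By Nakayama's lemma, a lifted line is spanned by any two of its lifted points. Hence the other vertices have generators of the form \eqref{eq:vertices}, with each $t_1,t_2,t_3$ a unit, and all sides lie in $\langle e_0,e_1,q_0\rangle$. The remaining containments say that \eqref{eq:t} holds. Therefore $v\in\cT(A)$.

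Conversely, take any $v\in\cT(A)$ and arbitrary lifts of $e_0,e_1$, of each $q_0$ and $t_1$, and of each $Z_\alpha$. The same formulas produce an element of $\cC(A)$ over $v$. Since these additional choices are unconstrained, the map is smooth.
\end{proof}

\section{Properties of the ideal of a configuration}\label{sec:ideal}

Fix $n\geq3N^2$ and $m\geq3n$. Choose a decomposition
\[
S_1=W\oplus Z_1\oplus\dots\oplus Z_N,\qquad W\supset W_0,\qquad\dim Z_\alpha=2.
\]
Let $I\subset S$ be the ideal generated by the space of quadrics
\[
K=U_1Z_1\oplus\dots\oplus U_NZ_N.
\]
Put $b=\dim K$, so that $2N\leq b\leq4N$. Let $\Sigma=\ker(S_1\otimes K\to S_3)$ be the space of linear syzygies.

We grade $S$ by the degrees in $Z_1,\dots,Z_N$. The ideal $I$ is homogeneous for this multigrading. If a multidegree has support $E\subset\{1,\dots,N\}$, then in this multidegree $S/I$ agrees with the polynomial ring
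\begin{equation}\label{eq:SE}
S_E=\Sym\Big(W\Big/\sum_{\beta\in E}U_\beta\Big)\otimes\Sym(Z_1\oplus\dots\oplus Z_N).
\end{equation}

\begin{lemma}\label{lem:syz}
We have
\[
\Sigma\cong\bigoplus_\alpha\big({\textstyle\bigwedge^2}U_\alpha\otimes Z_\alpha\big)\oplus\bigoplus_\alpha\big(U_\alpha\otimes{\textstyle\bigwedge^2}Z_\alpha\big)\oplus\bigoplus_{\alpha<\beta}(U_\alpha\cap U_\beta)\otimes Z_\alpha\otimes Z_\beta.
\]
In particular $\dim\Sigma\leq2N^2+2N\leq n-3$. For every element of $\cC(A)$, the module $K_A=\sum U_{\alpha,A}Z_{\alpha,A}$ is a lift of $K$, and every element of $\Sigma$ lifts to a linear syzygy of $K_A$.
\end{lemma}
\begin{proof}
Split $S_1\otimes K\to S_3$ by multidegree. The kernels of the pieces are spanned by elements of the three forms
\begin{equation}\label{eq:syz}
u_2\otimes u_1z-u_1\otimes u_2z,\qquad z_2\otimes uz_1-z_1\otimes uz_2,\qquad z'\otimes pz-z\otimes pz'.
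\end{equation}
Here $u,u_1,u_2\in U_\alpha$ and $z,z_1,z_2\in Z_\alpha$, while $z'\in Z_\beta$ and $p\in U_\alpha\cap U_\beta$. This gives the decomposition.

Products of basis vectors generate $K_A$ and are independent modulo $\mm$, so $K_A$ is a lift. Syzygies of the first two forms clearly lift. For the third we must lift $p$ to $U_{\alpha,A}\cap U_{\beta,A}$. This is immediate if $\langle p\rangle$ is a point of the configuration. Otherwise $U_\alpha$ and $U_\beta$ are opposite sides of one quadrangle. By Lemma~\ref{lem:CT} and Nakayama's lemma, $U_{\alpha,A}\oplus U_{\beta,A}$ maps onto a lift of its plane. This surjection splits, so its kernel supplies a lift of $p$.
\end{proof}

\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
Let $\varphi:U_\alpha\times Z_\alpha\to S_2$ be bilinear. Suppose that, for all arguments,
\begin{equation}\label{eq:rigid}
z_2\varphi(u,z_1)\equiv z_1\varphi(u,z_2),\qquad u_2\varphi(u_1,z)\equiv u_1\varphi(u_2,z)\pmod I.
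\end{equation}
Then there are linear maps $\sigma:U_\alpha\to S_1$ and $\tau:Z_\alpha\to S_1$ such that $\varphi(u,z)\equiv\sigma(u)z+u\tau(z)$ modulo $K$.
\end{lemma}
\begin{proof}
The conditions hold for each multigraded component of $\varphi$ separately. So assume that the values of $\varphi$ have a single multidegree, with support $E$, and regard them in the ring $S_E$ of \eqref{eq:SE}. Let $z_1,z_2$ be a basis of $Z_\alpha$.

If $\alpha\in E$, the first congruence is an equality in $S_E$. By unique factorization, $\varphi(u,z)=\sigma(u)z$.

If $\alpha\notin E$, the first congruence is an equality in $S_{E\cup\{\alpha\}}$. The values of $\varphi$ do not involve $z_1,z_2$, so they vanish in that ring. In other words, they lie in the ideal of $S_E$ generated by the image $\bar U$ of $U_\alpha$. The second congruence is an equality in $S_E$. If $\bar U=0$ we are done. Otherwise choose $u_1\in U_\alpha$ with nonzero image.

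The element $u_1$ divides $\varphi(u_1,z)$ in $S_E$. When $\dim\bar U=1$ this follows from the previous paragraph, and when $\dim\bar U=2$ it follows from the second congruence. Write $\varphi(u_1,z)=u_1\tau(z)$. The second congruence now gives $\varphi(u,z)=u\tau(z)$ for all $u$.
\end{proof}

\section{A singular matrix built from the syzygies}\label{sec:matrix}

Let $k^0\in S_2^b$ list a basis of $K$. Let $R$ be an $(n-3)\times b$ matrix of linear forms whose rows span $\Sigma$. Thus $Rk^0=0$, and $R$ involves only the variables in $W_0\oplus\bigoplus Z_\alpha$.

\begin{lemma}\label{lem:rank}
The matrix $R(\lambda)$ has rank $b-1$ for all $\lambda$ outside a finite union of linear spaces of codimension two.
\end{lemma}
\begin{proof}
Suppose that no $Z_\alpha$ vanishes identically at $\lambda$, and that at most one point of the configuration vanishes at $\lambda$. Then no line of the configuration vanishes identically at $\lambda$, and $k^0(\lambda)\neq0$. Regard a vector in $\ker R(\lambda)$ as a linear function $\theta$ on $K$.

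By the second form in \eqref{eq:syz}, we have $\theta(uz)=\theta_\alpha(u)z(\lambda)$ on $U_\alpha Z_\alpha$, for some $\theta_\alpha\in U_\alpha^*$. By the first form, if $U_\alpha$ is a line then $\theta_\alpha(u)=c_\alpha u(\lambda)$ for a scalar $c_\alpha$. By the third, $\theta_\alpha$ and $\theta_\beta$ agree on $U_\alpha\cap U_\beta$. Two lines therefore have the same scalar if they share a point that does not vanish at $\lambda$.

Every side shares such a point either with $\Lambda$ or with an adjacent side that does. So all the $c_\alpha$ are equal. Each point of the configuration lies on one of the lines, and hence $\theta$ is a multiple of evaluation at $\lambda$.
\end{proof}

Since $\dim W_0+2N+3(n-b)+2\leq3n$, a complement of $W_0$ in $W$ contains $3(n-b)+2$ independent variables. Arrange $3(n-b)$ of them in a $3\times(n-b)$ matrix $G$, and call the other two $\mu_1,\mu_2$. For constant $(n-3)\times(n-b)$ matrices $F_1,F_2$, put $F=\mu_1F_1+\mu_2F_2$ and
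\begin{equation}\label{eq:X}
X=\begin{pmatrix}R&F\\0&G\end{pmatrix},\qquad k=\begin{pmatrix}k^0\\0\end{pmatrix}.
\end{equation}
Then $Xk=0$, so $X\in\Sing_{n,m}$.

\begin{lemma}\label{lem:coprime}
For suitable $F_1,F_2$, the matrix $X$ has rank $n-1$ and the entries of $\adj X$ have no common factor.
\end{lemma}
\begin{proof}
Specialize the variables of $R$ to general linear forms in $\mu_1,\mu_2$. By Lemma~\ref{lem:rank}, the first $b$ columns of $X$ then have rank $b-1$ at every point of $\mathbb P^1$. By choosing $F_1,F_2$ and specializing $G$, we can make the last $n-b$ columns equal to any pencil.

At a given point of $\mathbb P^1$, these columns give $n-b$ vectors in the quotient by the first $b$ columns, which has dimension $n-b+1$. Their dependence is a condition of codimension two on the pencil. So for a general pencil, $X$ has rank $n-1$ at every point of $\mathbb P^1$. A nonconstant common factor of the entries of $\adj X$ would vanish at one of these points.
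\end{proof}

Fix such $F_1,F_2$. Let $\cN(A)$ be the set of lifts $(X_A,k_A)$ of $(X,k)$ with $X_Ak_A=0$, where the entries of $X_A$ lie in $S_1\otimes A$ and those of $k_A$ lie in $S_2\otimes A$.

\begin{prop}\label{prop:N}
The ring of $\cN$, modulo nilpotents, is a power series ring in one variable over $\Oh_{\Sing_{n,m},X}$.
\end{prop}
\begin{proof}
The entries of $k$ have no common factor. By Lemmas~\ref{lem:adj} and~\ref{lem:coprime}, the right and left kernels of $X$ are generated in degrees $2$ and $n-3$. Hence every $X'$ in some Zariski neighborhood of $X$ has $\adj X'\neq0$, no right kernel in degrees below $2$, and no left kernel in degrees below $n-3$. If such an $X'$ is singular, Lemma~\ref{lem:adj} forces its right kernel to be generated in degree exactly $2$.

The linear map $X:S_2^n\to S_3^n$ has kernel $\CC k$. Choose a nonzero minor of this map of the largest possible size. Near $X$, Cramer's rule turns the corresponding equations of the system $X'k'=0$ into $k'=t\,\kappa(X')$, where $\kappa$ is regular and $\kappa(X)=k$. Near $t=1$, the remaining equations are equivalent to $X'\kappa(X')=0$. By the first paragraph their zero set near $X$ is $\Sing_{n,m}$.
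\end{proof}

\section{Understanding the singular matrices near $X$}\label{sec:near}

Let $\cP(A)\subset\cN(A)\times\cC(A)$ consist of the pairs for which the entries of $k_A$ lie in $K_A$. By Nakayama's lemma these entries then span $K_A$. The condition is closed, so $\cP$ is again the functor of a point on a scheme of finite type.

\begin{prop}\label{prop:smooth}
Both projections $\cP\to\cC$ and $\cP\to\cN$ are smooth.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:murphy}, assuming Proposition~\ref{prop:smooth}]
Let $B$ be the ring of $\cP$ modulo nilpotents. Apply Proposition~\ref{prop:N} to the smooth map $\cP\to\cN$, and Lemma~\ref{lem:normal} to the smooth map $\cP\to\cC\to\cT$. We obtain
\begin{equation}\label{eq:B}
\Oh_{\Sing_{n,m},X}[[\mathbf s]]=B=\Oh_{Y,y^0}[[\mathbf t]],
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $\bar A=A/(\eps)$ be as in Section~\ref{sec:background}.

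For the first projection, we are given an element of $\cP(\bar A)$ and a lift of its configuration to $\cC(A)$. Lift the entries of $k_{\bar A}$ to elements of $K_A$. The map $(S_1\otimes A)^n\to S_3\otimes A$ defined by the resulting vector $k_A$ is a split surjection onto $S_1\otimes K_A$, followed by multiplication. By Lemmas~\ref{lem:syz} and~\ref{lem:lift}, its kernel maps onto the corresponding kernel over $\bar A$. So the rows of $X_{\bar A}$ lift to syzygies of $k_A$.

For the second projection, we are given $(X_A,k_A)\in\cN(A)$ and an element of $\cC(\bar A)$ such that $k_{\bar A}$ spans $K_{\bar A}$. We must lift this element to $\cC(A)$ in such a way that $K_A$ is the span $L$ of the entries of $k_A$. Row and column operations over $A$ that are trivial modulo $\mm$, with the matching change in $k_A$, do not affect $L$. We use them freely. Write
\[
X_A=\begin{pmatrix}R_A&F_A\\H_A&G_A\end{pmatrix},\qquad k_A=\begin{pmatrix}k'\\k''\end{pmatrix}
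\]
in the block form of \eqref{eq:X}.

\smallskip
\emph{Step 1: we may assume that $k''=0$.}
Over $\bar A$, the entries of $k'$ are a basis of $K_{\bar A}$, and those of $k''$ lie in $\mm K_{\bar A}$. After a column operation, $k''=\eps\kappa$ with $\kappa\in S_2^{n-b}$.

Over $\bar A$, the rows of $R_A$ and $H_A$ are now linear syzygies of $k'$. By Lemmas~\ref{lem:syz} and~\ref{lem:lift}, the module of these syzygies is a lift of $\Sigma$. So it is generated by the rows of $R_A$. Since $H_A$ vanishes modulo $\mm$, its rows are combinations of those of $R_A$ over $\bar A$, with coefficients in $\mm$. After a row operation, $H_A=\eps H$. The last three rows of $X_Ak_A=0$ now read $Hk^0+G\kappa=0$. Thus $G\kappa=0$ in $S/I$.

The ring $S/I$ is a polynomial ring in the entries of $G$ over a subring. Grade it by the degrees in the three rows of $G$. Each homogeneous component of $\kappa$ is annihilated by every row of $G$. Having total degree two, the component does not involve the variables of at least one row, and the equation from that row forces it to vanish. So the entries of $\kappa$ lie in $K$, and one more column operation gives $k''=0$.

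We now have $R_Ak'=0$, so all of $\Sigma$ lifts to syzygies of $k'$. Lemma~\ref{lem:lift} yields
\begin{equation}\label{eq:flat}
h\in S_3,\quad\eps h\in S_1L\quad\Longrightarrow\quad h\in I.
\end{equation}

\smallskip
\emph{Step 2: $L$ is spanned by products.}
Fix $\alpha$ and lift $U_{\alpha,\bar A}$ and $Z_{\alpha,\bar A}$ arbitrarily to $A$. Choose $\CC$-linear maps $u\mapsto\tilde u$ and $z\mapsto\tilde z$ that lift the elements of $U_\alpha$ and $Z_\alpha$ to these modules. Each product $\tilde u\tilde z$ lies in $L$ modulo $\eps$. Hence there is a bilinear map $\varphi:U_\alpha\times Z_\alpha\to S_2$ with
\[
\tilde u\tilde z+\eps\varphi(u,z)\in L.
\]
Applying lifts of the first two syzygies in \eqref{eq:syz} to these elements, we find that
\[
\eps\big(u_2\varphi(u_1,z)-u_1\varphi(u_2,z)\big)\quad\text{and}\quad\eps\big(z_2\varphi(u,z_1)-z_1\varphi(u,z_2)\big)
\]
lie in $S_1L$. By \eqref{eq:flat}, $\varphi$ satisfies \eqref{eq:rigid}.

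Take $\sigma$ and $\tau$ from the Rigidity Lemma~\ref{lem:rigid}. Let $U_{\alpha,A}$ be spanned by the elements $\tilde u+\eps\sigma(u)$, and let $Z_{\alpha,A}$ be spanned by the elements $\tilde z+\eps\tau(z)$. Since $\eps K\subset L$, we have $U_{\alpha,A}Z_{\alpha,A}\subset L$. Do this for every $\alpha$. By Nakayama's lemma, $L=\sum U_{\alpha,A}Z_{\alpha,A}$.

\smallskip
\emph{Step 3: the containments persist.}
Suppose the point $U_\alpha$ lies on the line $U_\beta$. The containment holds over $\bar A$. So a generator of $U_{\alpha,A}$ has the form $p=p'+\eps h$, with $p'\in U_{\beta,A}$ and $h\in S_1$. Take nonzero $z\in Z_\alpha$ and $z'\in Z_\beta$, with lifts $z_A\in Z_{\alpha,A}$ and $z'_A\in Z_{\beta,A}$. Then
\[
\eps hzz'=z'_A(pz_A)-z_A(p'z'_A)\in S_1L,
\]
so $hzz'\in I$ by \eqref{eq:flat}. Comparing multidegrees and using \eqref{eq:SE} gives $h\in U_\alpha+U_\beta=U_\beta$. Therefore $p\in U_{\beta,A}$, and the lifts chosen in Step 2 form an element of $\cC(A)$.
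\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

An isomorphism of completed local rings does not by itself control the degrees of equations. We therefore combine \eqref{eq:B} with an explicit family of matrices whose degree in $y$ is small.

\begin{prop}\label{prop:degree}
Keep the notation above. Suppose that $y^0=0$ and $\I(Y)\subset(y)^2$. Then $\I(Y)\,\CC[[y]]$ is generated by polynomials of degree at most $6dn^2\,\delta(n,m)$.
\end{prop}
\begin{proof}
Fix the coordinates on the factor $\CC^{2p+2q}$ of Lemma~\ref{lem:normal} at their values for $v^0$. This gives polynomials $v(y)$ of degree at most $d$. Keep $e_0,e_1$, the $e_\gamma$ and the $Z_\alpha$ constant, and put $t_1=1$ in each quadrangle. The formulas of Section~\ref{sec:quad} then define an element of $\cC(\Oh_{Y,0})$ lying over $v(y)$.

After multiplication by at most one bracket, which is a unit, the generator of each point of the configuration becomes a polynomial vector of degree at most $2d$. Each line is spanned by two of its points. So the resulting lift of $K$ has a basis $k^0(y)$ of degree at most $2d$ in $y$, and we may arrange that $k^0(0)=k^0$.

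Consider the linear system whose solutions are the linear syzygies of $k^0(y)$ in the variables $W_0\oplus\bigoplus Z_\alpha$. It has at most $3n^2$ unknowns. By Lemmas~\ref{lem:syz} and~\ref{lem:lift}, its matrix over $\Oh_{Y,0}$ is equivalent to $\left(\begin{smallmatrix}\mathrm{Id}&0\\0&0\end{smallmatrix}\right)$. Choose a minor $\Delta(y)$ of the largest size with $\Delta(0)\neq0$. By Cramer's rule, $R$ extends to a matrix $R(y)$ over $\CC[[y]]$ such that $R(y)k^0(y)=0$ over $\Oh_{Y,0}$, and such that $\Delta$ and $\Delta R(y)$ are polynomial of degree at most $6dn^2$. Let $X(y)$ be the matrix \eqref{eq:X} with $R(y)$ in place of $R$.

We have built an element of $\cP(\Oh_{Y,0})$. As $\Oh_{Y,0}$ is reduced, it corresponds to a homomorphism $\psi:B\to\Oh_{Y,0}$. In terms of \eqref{eq:B}, $\psi$ is the identity on $\Oh_{Y,0}$, and it is substitution of $X(y)$ on $\Oh_{\Sing_{n,m},X}$.

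Let $J\subset\CC[[y]]$ be generated by the elements $\Phi(X(y))$, where $\Phi$ runs over homogeneous minimal generators of $\I(\Sing_{n,m})$. Then $J\subset\I(Y)\,\CC[[y]]$. The ideal $J$ is also generated by the polynomials $\Phi(\Delta X(y))$, which have degree at most $6dn^2\,\delta(n,m)$. It remains to prove that the surjection
\[
\pi:\CC[[y]]/J\longrightarrow\Oh_{Y,0}
\]
is injective.

By the definition of $J$, substitution of $X(y)$ maps $\Oh_{\Sing_{n,m},X}$ to $\CC[[y]]/J$. Choosing preimages under $\pi$ of the elements $\psi(\mathbf s)$, we extend this map to $\psi':B\to\CC[[y]]/J$ with $\pi\psi'=\psi$. The restriction of $\psi'$ to $\Oh_{Y,0}$ is a section of $\pi$. Since $\I(Y)\subset(y)^2$, the map $\pi$ is an isomorphism on cotangent spaces, and hence so is the section. A map of complete local $\CC$-algebras that is onto on cotangent spaces is onto. So the section is surjective, and $\pi$ is injective.
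\end{proof}

Now take $Y=Y_r$ and $y^0=0$. Here $d\leq C+1$ and $N=O(r^2)$, so there is a constant $C'$ such that $n\geq C'r^4$ implies $n\geq3N^2$. Given a large $n$ and any $m\geq3n$, let $r=\lfloor(n/C')^{1/4}\rfloor$. Lemma~\ref{lem:Yr} and Proposition~\ref{prop:degree} give
\[
\delta(n,m)\geq\frac{2^{2^{r-1}}}{6C(C+1)n^2}.
\]
For any fixed positive $c<(C')^{-1/4}$, the right side exceeds $2^{2^{cn^{1/4}}}$ when $n$ is large. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The construction needs the number of matrices to grow with $n$. It says nothing about the growth of $\delta(n,m)$ for a fixed $m\geq3$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{At} M. D. Atkinson, \emph{Primitive spaces of matrices of bounded rank. II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983).
\bibitem{BS} D. Bayer and M. Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988).
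\bibitem{CI} M. Chan and N. Ilten, \emph{Fano schemes of determinants and permanents}, Algebra Number Theory \textbf{9} (2015).
\bibitem{Di} J. Dieudonn\'e, \emph{Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables}, Arch. Math. \textbf{1} (1949).
\bibitem{Ed} J. Edmonds, \emph{Systems of distinct representatives and linear algebra}, J. Res. Nat. Bur. Standards \textbf{71B} (1967).
\bibitem{EH} D. Eisenbud and J. Harris, \emph{Vector spaces of matrices of low rank}, Adv. Math. \textbf{70} (1988).
\bibitem{Er} D. Erman, \emph{Murphy's law for Hilbert function strata in the Hilbert scheme of points}, Math. Res. Lett. \textbf{19} (2012).
\bibitem{HL} H. Huang and J. M. Landsberg, \emph{On linear spaces of matrices of bounded rank}, preprint (2023).
\bibitem{Je} J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020).
\bibitem{KI} V. Kabanets and R. Impagliazzo, \emph{Derandomizing polynomial identity tests means proving circuit lower bounds}, Comput. Complexity \textbf{13} (2004).
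\bibitem{La} S. Laplagne, \emph{An algorithm for the computation of the radical of an ideal}, Proceedings of ISSAC 2006, ACM.
\bibitem{LV} S. H. Lee and R. Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, A Celebration of Algebraic Geometry, Clay Math. Proc. \textbf{18} (2013).
\bibitem{MW} V. Makam and A. Wigderson, \emph{Singular tuples of matrices is not a null cone (and the symmetries of algebraic varieties)}, J. Reine Angew. Math. \textbf{780} (2021).
\bibitem{MM} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982).
\bibitem{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018).
\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988.
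\bibitem{Sc} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968).
\bibitem{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).
\bibitem{VMT} J. Vill, M. Micha\l ek and A. Taveira Blomenhofer, \emph{Ideals of spaces of degenerate matrices}, Linear Algebra Appl. \textbf{648} (2022).
\bibitem{Wa} W. C. Waterhouse, \emph{The codimension of singular matrix pairs}, Linear Algebra Appl. \textbf{57} (1984).
\end{thebibliography}

\end{document}
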